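\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\K}{\overline{\nabla}_{\infty}}
\newcommand{\PD}{PD(\alpha,\theta)}
\newcommand{\PY}{\Pi_{\alpha,\theta,\nu_0}}

\begin{document}

\begin{center}
{\large\bf A Stick-Breaking Construction of the Dirichlet Form\\
of the Two Parameter Poisson--Dirichlet Diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feng and Sun proved that the Wright--Fisher gradient form of the two parameter Poisson--Dirichlet distribution is closable and that its closure is a regular Dirichlet form. We give a short proof directly from the stick-breaking definition of the distribution. A telescoping sum turns the form into a sum of one dimensional forms, each of which is plainly closable. No generator, sampling formula or approximating Markov chain is needed. The same identity shortens the proof of their hitting criterion and shows that their labeled form is closable for all $0\le\alpha<1$ and $\theta>-\alpha$.
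\end{abstract}

\section{Introduction}

Kingman's Poisson--Dirichlet distribution \cite{Kin} is the equilibrium law of the ranked allele frequencies in the infinitely-many-neutral-alleles diffusion of Ethier and Kurtz \cite{EK}. Its two parameter extension \cite{PY} is defined by stick-breaking. Fix $0\le\alpha<1$ and $\theta>-\alpha$. Take independent variables $U_j\sim Beta(1-\alpha,\theta+j\alpha)$, $j\ge1$, and put
\[
R_j=\prod_{i<j}(1-U_i),\qquad V_j=R_jU_j=R_j-R_{j+1}.
\]
Since $\sum_jEU_j=\infty$, we have $ER_j\to0$. So almost surely $R_j\downarrow0$ and $\sum_{i\ge j}V_i=R_j$. The decreasing rearrangement $\rho$ of $V=(V_1,V_2,\dots)$ has, by definition, the law $\PD$. We view this law as a measure on the compact subset
\[
\K=\Big\{x:\ x_1\ge x_2\ge\cdots\ge0,\ \sum_ix_i\le1\Big\}
\]
of $[0,1]^\infty$. It is carried by $\nabla_\infty=\{x\in\K:\sum_ix_i=1\}$.

Petrov \cite{P} obtained a diffusion with reversible measure $\PD$ as a limit of up/down Markov chains on partitions. Up to a factor of two, its generator is
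\begin{equation}\label{gen}
A=\frac12\Big\{\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j-\sum_i(\theta x_i+\alpha)\partial_i\Big\}.
\end{equation}
A Wright--Fisher approximation was later found in \cite{CDERS}. Feng and Sun \cite[Theorem 2.1]{FS10} constructed the process from a gradient Dirichlet form. They deduce closability from the symmetry of $A$, which rests on the Ewens--Pitman sampling formula and a cancellation in sums over set partitions. For the Markov property they pass to a second core, made of smooth functions of finitely many ranked coordinates. Their recent paper \cite{FS26} treats a modified diffusion matrix, again through a sampling formula.

We prove their theorem by differentiating in the variables $U_j$. The ingredients have precedents. In finitely many dimensions, stick-breaking coordinates are a classical way of separating variables in the Wright--Fisher equation \cite{Kim,BBM}. Checking closability along one dimensional fibres is the method of Albeverio and R\"ockner \cite{AR}. The closest earlier work is that of Feng and Wang \cite{FW}, who let the $U_j$ perform independent diffusions and obtain a form with coefficients $U_j(1-U_j)$. Their form is different from the one studied here, as noted in \cite[Remark 2.3]{FS10}. Our observation is that the only difference is a factor $1/R_j$ in the $j$-th coefficient, and that this factor has no effect on closability.

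Section 2 begins with the proof of the theorem. The rest of the paper consists of applications, on which that proof does not depend. We recover the generator (\ref{gen}) and the hitting criterion of \cite{FS10}, and in Section 3 we answer the closability question raised there for the labeled model.

\section{Unlabeled Model}

Write $\varphi_m(x)=\sum_ix_i^m$, and let $\cP$ be the algebra of polynomials in $\varphi_2,\varphi_3,\dots$, constants included. For $u,v\in\cP$ put
\[
\Gamma(u,v)=\sum_{i,j}x_i(\delta_{ij}-x_j)\,\partial_iu\,\partial_jv,\qquad
\cA(u,v)=\frac12\int_{\K}\Gamma(u,v)\,d\PD .
\]

\begin{thm}[Feng and Sun]\label{main}
For all $0\le\alpha<1$ and $\theta>-\alpha$, the form $(\cA,\cP)$ is closable on $L^2(\K;\PD)$. The closure $(\cA,D(\cA))$ is a regular Dirichlet form.
\end{thm}

\begin{proof}
\emph{Step 1. The form in stick-breaking coordinates.}
We work on the set of $U\in(0,1)^\infty$ for which $R_j\to0$. It has probability one, and changing a single coordinate does not lead out of it. Write $d_j=\partial/\partial U_j$ and $w_j=U_j(1-U_j)/R_j$. We claim that every bounded sequence $(g_i)$ satisfies
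\begin{equation}\label{var}
\sum_iV_ig_i^2-\Big(\sum_iV_ig_i\Big)^2=\sum_jw_j\Big(\sum_ig_i\,d_jV_i\Big)^2 .
\end{equation}
Let $\bar g_j=R_j^{-1}\sum_{i\ge j}V_ig_i$. These averages are bounded, and $\bar g_j=U_jg_j+(1-U_j)\bar g_{j+1}$. The derivative $d_jV_i$ is $0$ for $i<j$, $R_j$ for $i=j$, and $-V_i/(1-U_j)$ for $i>j$. Hence
\begin{equation}\label{der}
\sum_ig_i\,d_jV_i=R_j(g_j-\bar g_{j+1}).
\end{equation}
By the formula for the variance of a two-point distribution, the $j$-th term on the right of (\ref{var}) is therefore
\[
R_jU_j(1-U_j)(g_j-\bar g_{j+1})^2=V_jg_j^2+R_{j+1}\bar g_{j+1}^2-R_j\bar g_j^2 .
\]
The sum over $j$ telescopes to $\sum_jV_jg_j^2-\bar g_1^2$, which proves (\ref{var}).

A polynomial $u\in\cP$ defines a $C^1$ function on $\ell^1$, and neither $u$ nor $\Gamma(u,u)$ depends on the order of the coordinates. So we may evaluate both at $V$ instead of $\rho$. Put $\tilde u=u(V)=u(\rho)$ and $g_i=\partial_iu(V)$. Since $V\in\ell^1$ is affine in each $U_j$, the chain rule gives $d_j\tilde u=\sum_ig_i\,d_jV_i$. The left side of (\ref{var}) is $\Gamma(u,u)(V)$, so
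\begin{equation}\label{key}
\cA(u,u)=\frac12\sum_jE\big[w_j(d_j\tilde u)^2\big].
\end{equation}

\emph{Step 2. Closability.}
Let $u_n\in\cP$ be $\cA$-Cauchy with $u_n\to0$ in $L^2$. By (\ref{key}), the sequence $(d_j\tilde u_n)_{j\ge1}$ has a limit $(h_j)_{j\ge1}$ in the Hilbert space $\bigoplus_jL^2(w_j\,dP)$. We must show that each $h_j$ is zero. Fix $j$ and pass to a subsequence with
\[
\sum_nE\big[\tilde u_n^2+w_j(d_j\tilde u_n-h_j)^2\big]<\infty .
\]
Both $w_j$ and the density of $U_j$ are positive continuous functions of $U_j\in(0,1)$. By independence and Fubini's theorem, for almost every value of the other coordinates we have $\tilde u_n\to0$ and $d_j\tilde u_n\to h_j$ in $L^2_{\rm loc}(0,1)$. For these values and every $\psi\in C_c^\infty(0,1)$,
\[
\int_0^1h_j\psi\,dU_j=-\lim_n\int_0^1\tilde u_n\psi'\,dU_j=0 .
\]
Thus $h_j=0$, and $\cA(u_n,u_n)\to0$. (Taking a constant sequence shows also that $\cA$ is well defined on $L^2$ classes.)

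\emph{Step 3. Density and regularity.}
Each $\varphi_m$, $m\ge2$, is continuous on $\K$ because $x_i\le1/i$. If $x$ and $y$ first differ at the index $k$, say $x_k>y_k$, then $\varphi_m(x)-\varphi_m(y)\ge x_k^m-y_k^{m-1}>0$ for large $m$. By the Stone--Weierstrass theorem, $\cP$ is dense in $C(\K)$, and hence in $L^2$. It is dense in $D(\cA)$ by definition. So the closure is regular.

The conventions of \cite{FOT} also ask that $\PD$ have full support. The points $y=(y_1,\dots,y_N,0,\dots)\in\nabla_\infty$ are dense in $\K$: truncate a given point and split the missing mass into small pieces. As $(V_1,\dots,V_N)$ has a positive density on $\{v_i>0,\ \sum_iv_i<1\}$, the event $\|V-y\|_{\ell^1}<\varepsilon$ has positive probability. On this event $\sup_i|\rho_i-y_i|<\varepsilon$.

\emph{Step 4. The Markov property.}
Let $c(t)=(t\vee0)\wedge1$ and $u\in D(\cA)$. Take $u_n\in\cP$ converging to $u$ in the form norm. Choose polynomials $p_n$ with $|p_n-c|\le1/n$ and $|p_n'|\le1$ on a compact interval containing the range of $u_n$; Bernstein polynomials of $c$ will do. Then $v_n=p_n(u_n)$ lies in $\cP$ and tends to $c(u)$ in $L^2$, and
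\[
\Gamma(v_n,v_n)=p_n'(u_n)^2\,\Gamma(u_n,u_n)\le\Gamma(u_n,u_n).
\]
A closed form, set equal to $+\infty$ off its domain, is lower semicontinuous on $L^2$ \cite[Lemma I.2.12]{MR}. Hence $c(u)\in D(\cA)$ and $\cA(c(u),c(u))\le\cA(u,u)$.
\end{proof}

\begin{rem}
The proof never uses the formula for the beta density. Theorem \ref{main} therefore holds for the law of $\rho$ whenever the $U_j$ are independent, have positive continuous densities on $(0,1)$, and satisfy $\sum_jEU_j=\infty$.
\end{rem}

We turn to applications. In the next two proofs we use a classical fact that was not needed above (\cite{PPY}, \cite[Proposition 2]{PY}).

\begin{quote}
(SB) Given $\rho$, the sequence $V$ is a size-biased permutation of $\rho$. That is, the entries of $\rho$ are drawn without replacement, with probabilities proportional to their sizes.
\end{quote}

The first application is the integration by parts formula from which \cite{FS10} derives closability. It identifies the form with that of Petrov's diffusion. With the convention $\varphi_1=1$, the operator (\ref{gen}) acts on $\cP$ by $A1=0$ and
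\[
A\varphi_m=\tfrac m2\big[(m-1-\alpha)\varphi_{m-1}-(m-1+\theta)\varphi_m\big],\qquad
A(uv)=uAv+vAu+\Gamma(u,v).
\]

\begin{pro}
For $u,v\in\cP$ we have $\cA(u,v)=-\int(Au)v\,d\PD$.
\end{pro}

\begin{proof}
Let $m\ge2$ and $g_i=\partial_iv(V)$. Then $\Gamma(\varphi_m,v)(V)=m\sum_iV_i^m(g_i-\bar g_1)$, and (\ref{der}) gives $g_1-\bar g_1=(1-U_1)d_1\tilde v$. Apply (SB), and then integrate by parts in $U_1$:
\begin{align*}
\cA(\varphi_m,v)&=\tfrac m2E\big[U_1^{m-1}(1-U_1)\,d_1\tilde v\big]\\
&=-\tfrac m2E\big[\{(m-1-\alpha)U_1^{m-2}-(m-1+\theta)U_1^{m-1}\}\,\tilde v\big].
\end{align*}
There are no boundary terms, since $t^{m-1-\alpha}(1-t)^{\theta+\alpha}$ vanishes at $0$ and $1$. By (SB) again, $E[U_1^{l-1}\mid\rho]=\varphi_l(\rho)$, so the claim holds for $u=\varphi_m$. It is trivial for $u=1$, and it extends to products because
\[
\cA(u_1u_2,v)=\cA(u_1,u_2v)+\cA(u_2,u_1v)-\int\Gamma(u_1,u_2)\,v\,d\PD .\qedhere
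\]
\end{proof}

Let $X$ be the Hunt process associated with $(\cA,D(\cA))$ \cite[Chapter 7]{FOT}, with initial law $\PD$. For $k\ge1$ set
\[
A_k=\{x\in\nabla_\infty:x_1+\dots+x_k=1\},\qquad D_k=A_k\cap\{x_k>0\}.
\]
The next result is \cite[Theorem 2.4]{FS10}, which extends a theorem of Schmuland \cite{Sch} for $\alpha=0$. We keep their plan of a trace inequality and a logarithmic cutoff, but do not need the joint density of the ranked coordinates. The threshold $\theta+k\alpha$ appears as the second parameter of the law of $U_k$.

\begin{thm}[Feng and Sun]
{\rm(i)} When $\theta+k\alpha<1$, the process $X$ has positive probability of hitting each subset $B$ of $A_k$ of positive $(k-1)$-dimensional Lebesgue measure.

{\rm(ii)} When $\theta+k\alpha\ge1$, the process $X$ almost surely avoids $D_k$.
\end{thm}

\begin{proof}
Write $\cA_1(u)=\cA(u,u)+\|u\|_{L^2}^2$. The capacity of a set is the infimum of $\cA_1(u)$ over all $u\in D(\cA)$ with $u\ge1$ a.e.\ on some open neighbourhood of the set. A Borel set is hit with positive probability exactly when its capacity is positive \cite[Theorem 4.2.1]{FOT}. Put $b=\theta+k\alpha$.

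(i) We may assume that $B$ is compact. A polynomial $h$ satisfies $|h(t)|\le|h(s)|+\int_{1/4}^1|h'|$ for $\frac14<s<\frac12<t<1$. Average over $s$ and apply the Cauchy--Schwarz inequality. Since $(1-t)^{-b}$ is integrable, this gives
\[
\sup_{1/2<t<1}h(t)^2\le C\,E\big[h(U_k)^2+U_k(1-U_k)h'(U_k)^2\big].
\]
Let $u^*$ be the essential supremum of $|u(\rho)|$ over $U_k\in(\frac12,1)$, the other coordinates being fixed. As $w_k\ge U_k(1-U_k)$, identity (\ref{key}) yields $E[(u^*)^2]\le 2C\cA_1(u)$ for $u\in\cP$. This extends to $u\in D(\cA)$ by Fatou's lemma, because $u^*\le\liminf u_n^*$ a.s.\ when $u_n\to u$ a.e.

As $U_k\uparrow1$, the point $\rho$ tends to the decreasing rearrangement $Y$ of $(V_1,\dots,V_{k-1},R_k,0,\dots)$. So if $u\ge1$ a.e.\ on a neighbourhood of $B$, then $u^*\ge1$ a.s.\ on $\{Y\in B\}$. Hence $P(Y\in B)\le2C\,{\rm Cap}(B)$. The left side is positive: for $k=1$ it equals one, and for $k\ge2$ the vector $(V_1,\dots,V_{k-1})$ has a positive density on the open simplex.

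(ii) By Newton's identities, some $f\in\cP$ agrees on $\nabla_\infty$ with the elementary symmetric function $e_{k+1}$. Then $f=0$ on $D_k$ and $f>0$ a.e. On $\nabla_\infty$ the gradients of $f$ and $e_{k+1}$ differ by a multiple of $(1,1,\dots)$, and $0\le\partial_ie_{k+1}\le1$. Thus
\begin{equation}\label{gam}
\Gamma(f,f)\le\sum_ix_i\partial_ie_{k+1}=(k+1)f\quad\text{on }\nabla_\infty .
\end{equation}
Fix $\varepsilon>0$; the constants below may depend on it. If $\rho_k>\varepsilon$, then by (SB) the event $\{V_i=\rho_i,\ i\le k\}$ has conditional probability at least $\varepsilon^k$. On that event $f(\rho)\ge V_1\cdots V_kR_{k+1}\ge\varepsilon^{k+1}(1-U_k)$. Since $b\ge1$, it follows that
\begin{equation}\label{tail}
P\big(\rho_k>\varepsilon,\ f(\rho)\le\delta\big)\le\varepsilon^{-k}P\big(1-U_k\le\delta\varepsilon^{-k-1}\big)\le C\delta,\qquad\delta>0 .
\end{equation}

Choose $q\in\cP$ with $|q-x_k|<\varepsilon$ on $\K$. Choose a smooth $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
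\[
v_n=\psi(q/\varepsilon-1)\,\psi\big(n^{-1}\log_2(1/f)\big),
\]
where the second factor is read as $1$ if $f\le0$. This is a smooth function of $(q,f)$. By $C^1$ polynomial approximation, it lies in $D(\cA)$ and its energy is given by the chain rule. It vanishes unless $x_k>\varepsilon$ and $f<2^{-n}$, so (\ref{gam}) gives
\[
\cA_1(v_n)\le\frac C{n^2}\int_{\{x_k>\varepsilon,\ 4^{-n}<f\le2^{-n}\}}\frac{d\PD}{f}+C\,P\big(f(\rho)\le2^{-n}\big).
\]
By (\ref{tail}), each of the $n$ dyadic ranges of $f$ contributes at most a constant to the integral. Hence $\cA_1(v_n)\to0$. Since $v_n=1$ on the open set $\{x_k>4\varepsilon,\ f<4^{-n}\}$, the set $D_k\cap\{x_k>4\varepsilon\}$ has capacity zero. Now let $\varepsilon\downarrow0$ along a sequence.
\end{proof}

\section{Labeled Model}

Let $S$ be a locally compact separable metric space, and let $\mathcal M_1(S)$ be its space of probability measures. Fix $\nu_0\in\mathcal M_1(S)$, and take i.i.d.\ labels $\xi_i$ with law $\nu_0$, independent of $U$. The two parameter Dirichlet process $\PY$ is the law of $\sum_i\rho_i\delta_{\xi_i}$. Since the labels are i.i.d., it is also the law of $\Xi=\sum_iV_i\delta_{\xi_i}$.

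Let $\cF$ consist of the functions $u(\mu)=p(\langle f_1,\mu\rangle,\dots,\langle f_n,\mu\rangle)$, where $p$ is a polynomial and $f_1,\dots,f_n\in C_b(S)$. For such $u$ put
\[
\nabla u(\mu)=\sum_l\partial_lp(\langle f_1,\mu\rangle,\dots,\langle f_n,\mu\rangle)\,f_l .
\]
This differs from the gradient in \cite{FS10} by a function constant on $S$, which does not affect the form
\[
\cE(u,v)=\frac12\int{\rm Cov}_\mu\big(\nabla u(\mu),\nabla v(\mu)\big)\,\PY(d\mu).
\]

For $\alpha=0$ this is the Fleming--Viot form, whose closure is described by a chaos expansion in \cite{LP}. For $\alpha>0$, closability was proved in \cite{FS10} for two types and left open in general. The case $\alpha=\frac12$, $S=\mathbb N$ is treated in \cite{FS19}. That paper also shows, for $\alpha=\frac12$, $\theta=0$ and diffuse $\nu_0$, that a function $\mu\mapsto\mu(B)$ can fail to lie in the domain of the generator. Labeled diffusions have since been obtained by a pathwise construction \cite{FRSW} and from a modified form \cite{FS26}, but we know of no earlier proof that $\cE$ itself is closable in general. Our argument uses no generator, and it carries over directly.

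\begin{thm}
For all $0\le\alpha<1$, $\theta>-\alpha$ and $\nu_0\in\mathcal M_1(S)$, the form $(\cE,\cF)$ is closable on $L^2(\mathcal M_1(S);\PY)$, and its closure is a Dirichlet form.
\end{thm}

\begin{proof}
The algebra $\cF$ consists of bounded functions, contains the constants and generates the Borel $\sigma$-algebra. It is therefore dense in $L^2$. For $u\in\cF$ put $\tilde u=u(\Xi)$ and $g_i=\nabla u(\Xi)(\xi_i)$. The sequence $(g_i)$ is bounded, and $d_j\tilde u=\sum_ig_i\,d_jV_i$. The left side of (\ref{var}) is the variance of $\nabla u(\Xi)$ under $\Xi$. Hence
\[
\cE(u,u)=\frac12\sum_jE\big[w_j(d_j\tilde u)^2\big].
\]
Step 2 in the proof of Theorem \ref{main} now gives closability, with the labels counted among the coordinates held fixed. Step 4 gives the Markov property, because $\nabla(p(u))=p'(u)\nabla u$ for every polynomial $p$ of one variable.
\end{proof}

\begin{rem}
Feng and Sun point out in \cite[Section 3]{FS10} that, once $(\cE,\cF)$ is known to be closable, existing arguments show that its closure is quasi-regular and local. These arguments, which we do not repeat, then give a diffusion on $\mathcal M_1(S)$ with reversible measure $\PY$.
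\end{rem}

\end{document}
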